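\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\R{\mathbb{R}}
\def\X{\mathbb{X}}
\def\1{\mathbf{1}}
\def\d{\partial}
\def\eps{\varepsilon}
\def\G{\mathcal{G}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\nopagebreak\noindent\ignorespaces}

\title{Sharp approximation bounds and a non-explosion criterion for Fleming--Viot particle systems with general killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximation, by a Fleming--Viot system of $N$ particles, of the law of a Markov process conditioned to survive until time $T$. For an arbitrary process with survival probability $p$ and any test function with values in $[0,1]$, we prove that the probability that the system explodes or overestimates the conditional mean by $\eps$ is at most $(1-p\eps^2)^N$. The mean square error and the bias are at most $2/(Np)$. Non-explosion is not assumed. The order of the mean square error and the constant in the resulting Gaussian tail are optimal.

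We then show that two conditions on the law of the killing time rule out explosion for all large $N$. We also obtain Gaussian concentration and a bias of order $1/N$ with constants that do not depend on time. For uniformly elliptic diffusions, these bounds hold up to exponentially long times in every bounded domain. In every John domain, and so in every bounded Lipschitz domain, large systems never explode and the bounds hold at all times.
\end{abstract}

\section{Introduction}

A Markov process may be killed when it leaves a domain (\textit{hard} killing), or at a rate which depends on its position (\textit{soft} killing). In both cases one often needs its law at a given time conditionally on survival. Independent simulations are of little use when survival is rare, because most of them are lost. The particle system of Burdzy, Ho{\l}yst, Ingerman and March~\cite{BHIM} replaces each lost particle by a copy of a surviving one. The purpose of this paper is to find how accurate this method is for a general process, both at a fixed time and over long times.

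Let $Z$ be a right-continuous Markov process on $F\cup\{\d\}$, where $F$ is a separable metric space and $\d$ is an isolated absorbing point. Its laws $\P_x$ depend measurably on $x$. Its killing time is $\tau_\d=\inf\{t\geq0:Z_t=\d\}$. Functions on $F$ are extended by $0$ at $\d$, and we write
\[
P_tf(x)=\E_x\big(f(Z_t)\1_{t<\tau_\d}\big),\qquad
\Phi_t(\mu)=\P_\mu(Z_t\in\cdot\mid t<\tau_\d)=\frac{\mu P_t}{\mu P_t1}.
\]

\begin{description}
\item[Definition.] The \textit{Fleming--Viot system} $\X=(X^1,\dots,X^N)$, $N\geq2$, and its \textit{weight} $W$ start from a configuration in $F^N$ and from $W_0=1$. The particles follow independent copies of $Z$ up to the first time at which some of them, say $k$, are killed. At that time $W$ is multiplied by $1-k/N$, and
\begin{itemize}
\item[--] if $k<N$, each killed particle is \textit{reborn} at the position of one of the $N-k$ survivors, chosen uniformly and independently, and the procedure starts again;
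\item[--] if $k=N$, the system stops.
\end{itemize}
We denote the successive killing times by $\tau_1,\tau_2,\dots$ and put $\tau_0=0$. The \textit{lifetime} $\zeta$ is the time at which the system stops if it does, and $\lim_n\tau_n$ otherwise. For $t<\zeta$ we set $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$. For $t\geq\zeta$ we set $W_t=0$, and $\mu^N_t$ is any fixed probability measure.
\end{description}

We write $\bP$ and $\bE$ for the law of the system and its expectation. If $\tau_\d$ has no atom in $(0,\infty)$, then $k=1$ at each step and we obtain the classical system. Even then $\zeta$ may be finite, because rebirths may accumulate. Such an \textit{explosion} occurs for diffusions with a strong drift~\cite{BBP}. Lin and Lu~\cite{LL} recently showed that, for each $N\geq3$, it also occurs for Brownian motion in some bounded domain. The following property is therefore a real restriction.

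\begin{description}
\item[Hypothesis A($N$).] From every configuration in $F^N$, we have $\zeta=\infty$ almost surely.
\end{description}

The general approximation theorem is due to Villemonais~\cite{V}. Under Hypothesis A($N$), with simultaneous killings excluded, it states that for bounded $f\geq0$
\begin{equation}\label{eq:V}
\bE\big|\mu^N_T(f)-\Phi_T(\mu^N_0)(f)\big|\leq\frac{2(1+\sqrt2)\|f\|_\infty}{\sqrt N}\,\bE\big(p^{-2}\big)^{1/2},\qquad p=\mu^N_0P_T1 .
\end{equation}
C\'erou, Delyon, Guyader and Rousset~\cite{CDGRsoft,CDGR} later proved a central limit theorem for non-explosive systems under some regularity conditions. They observed that the asymptotic variance of $W_T$ is at most twice that of crude Monte Carlo. This points to an error of order $1/\sqrt{Np}$, where \eqref{eq:V} gives $1/(p\sqrt N)$.

In Section~\ref{sec:fixed} we prove that this order holds for every $N$ and every process, without Hypothesis A($N$). It follows from an exponential inequality (Theorem~\ref{thm:fixed}) which bounds the error and the probability of explosion at once. We also bound the bias by $2/(Np)$. To our knowledge, exponential bounds were previously available for bounded killing rates (Journel and Rousset~\cite{JR}) and in discrete time (Del Moral~\cite{DM}), but not for hard killing in continuous time. We keep the weighted empirical measure of~\cite{V}, and replace the additive martingale used there by a supermartingale which is a product over the particles.

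In Section~\ref{sec:explosion} we give a criterion for Hypothesis A($N$) to hold for all large $N$ (Theorem~\ref{thm:explosion}). The earlier criteria for more than two particles are geometric. They cover diffusions in smooth domains~\cite{Lobus,GK,V}, and Brownian motion in Lipschitz domains with a small Lipschitz constant~\cite{BBF} or under a comparable cone condition~\cite{GK}. Kwa\'snicki~\cite{K} settled the case of two Brownian particles in any bounded domain. Our criterion involves only the law of $\tau_\d$: its tail must satisfy a doubling condition, and it must not concentrate on short intervals.

In Section~\ref{sec:long} we make the error bounds independent of time (Theorem~\ref{thm:long}). For hard killing, convergence uniformly in time was proved for regular diffusions in~\cite{DMV,JM}. We know of two results with the expected rates. Cox, Horton and Villemonais~\cite{CHV} obtain an $L^2$ error of order $N^{-1/2}$ for Brownian motion with bounded drift in a bounded $C^2$ domain, within a larger class of branching systems. Cardaliaguet, Cirant, Jackson and Souganidis~\cite{CCJS} obtain a weak error of order $N^{-1}$ for Brownian motion in a smooth bounded domain. We prove both rates for bounded measurable test functions, together with Gaussian concentration, under conditions on the semigroup which make sense for any Markov process. We do not treat the smooth nonlinear functionals of $\mu^N_t$ which are allowed in~\cite{CCJS}.

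In Section~\ref{sec:diffusions} we check these conditions for uniformly elliptic diffusions with measurable coefficients in John domains (Theorem~\ref{thm:diffusions}). As far as we know, both non-explosion for large $N$ and the uniform rates are new even for Brownian motion in a general bounded Lipschitz domain. In an arbitrary bounded domain, where explosion can occur, the same rates hold up to times $e^{cN}$.

\section{Approximation at a fixed time}\label{sec:fixed}

In this section the initial positions $X^1_0,\dots,X^N_0$ are independent, and $\mu_0$ is the average of their laws. This covers a deterministic configuration, for which $\mu_0=\mu^N_0$, and an i.i.d.\ sample from $\mu_0$. We put
\[
p_t=\mu_0P_t1,\qquad \eta_t=\Phi_t(\mu_0),\qquad \nu^N_t=W_t\,\mu^N_t .
\]

\begin{theorem}\label{thm:fixed}
Let $N\geq2$ and $T\geq0$, and assume that $p_T>0$. Then $\bP(\zeta\leq T)\leq(1-p_T)^N$. For every measurable $f:F\to[0,1]$ and every $\eps\in(0,1]$,
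\begin{equation}\label{eq:tail}
\bP\big(\zeta\leq T\ \text{ or }\ \mu^N_T(f)\geq\eta_T(f)+\eps\big)\leq(1-p_T\eps^2)^N\leq e^{-Np_T\eps^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:moments}
\bE\big(|\mu^N_T(f)-\eta_T(f)|^2\big)\leq\frac2{Np_T}
\qquad\text{and}\qquad
\big|\bE\,\mu^N_T(f)-\eta_T(f)\big|\leq\frac2{Np_T}.
\end{equation}
\end{theorem}

\begin{remark}
For an arbitrary initial law one may condition on $\X_0$. The right-hand side of \eqref{eq:V} can thus be replaced by $\sqrt{2/N}\,\|f\|_\infty\,\bE(p^{-1/2})$. The number of particles which guarantees a given accuracy drops from order $p^{-2}$ to order $p^{-1}$. Since the constants are universal, the process may depend on $N$, as it does in~\cite{V}. Dependence on time or on an environment is covered by enlarging $F$.
\end{remark}

\begin{remark}[Optimality]
We adapt an example from~\cite{CDGRsoft}. Let $F=\{0,1,*\}$. The process does not move, and it is killed only at $*$, with rate $1$. Start from an i.i.d.\ sample of $\frac p2(\delta_0+\delta_1)+(1-p)\delta_*$, and take $f(0)=0$, $f(1)=1$, $f(*)=\frac12$. Then $\eta_T(f)=\frac12$, and $p_T\to p$ as $T\to\infty$.

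Let $K_0$ and $K_1$ be the initial numbers of particles at $0$ and $1$, and $K=K_0+K_1$. These two populations grow as a P\'olya urn until no particle is left at $*$. So, if $K_0,K_1\geq1$, we have $N\mu^N_\infty(f)=K_1+V$, where $B$ has law Beta$(K_1,K_0)$ and, given $B$, $V$ is binomial with parameters $N-K$ and $B$. Write
\[
\mu^N_\infty(f)-\frac12=\Big(\frac{K_1}K-\frac12\Big)+\Big(1-\frac KN\Big)\Big(B-\frac{K_1}K\Big)+\frac{V-(N-K)B}N .
\]
Multiplied by $\sqrt N$, each term is asymptotically centred Gaussian conditionally on the variables in the preceding ones. The variances are $\frac1{4p}$, $\frac{(1-p)^2}{4p}$ and $\frac{1-p}4$, and their sum is $\frac{2-p}{4p}$. Letting $p\to0$, we see that the constant $2$ in the mean square bound cannot be replaced by one below $\frac12$. We also see that no general bound $Ce^{-cNp_T\eps^2}$ can hold in \eqref{eq:tail} with $c>1$.
\end{remark}

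The theorem rests on the following comparison with independent particles.

\begin{proposition}\label{prop:laplace}
For every bounded measurable $v:F\to\R$ with $\sup v<1$,
\begin{equation}\label{eq:laplace}
\bE\exp\big(N\nu^N_T(v)\big)\leq\Big(1+\mu_0P_T\Big(\frac v{1-v}\Big)\Big)^N .
\end{equation}
Consequently, if $\|g\|_\infty\leq1$, then $\nu^N_T(g)$ has mean $\mu_0P_Tg$ and variance at most $\frac2N\mu_0P_T(g^2)$, and
\begin{equation}\label{eq:nu}
\bP\big(\nu^N_T(g)\geq\mu_0P_Tg+\eps\big)\leq e^{-N\eps^2/8},\qquad\eps>0 .
\end{equation}
\end{proposition}

The right-hand side of \eqref{eq:laplace} is the Laplace transform for $N$ independent copies of $Z$, each carrying an independent exponential weight. This suggests a product functional, as for branching processes. The exponential law is the limit law of the normalised size of a Yule family.

\begin{proof}[Proof of Proposition~\ref{prop:laplace}]
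For $t\in[0,T]$, $w\in[0,1]$ and $x\in F\cup\{\d\}$, set
\[
G(t,w,x)=\E_x\Big(\frac1{1-w\,v(Z_{T-t})}\Big).
\]
This function is positive and bounded, and it equals $1$ if $x=\d$ or $w=0$. Let
\[
\Pi_n=\prod_{i=1}^NG\big(\tau_n\wedge T,\,W_{\tau_n\wedge T},\,X^i_{\tau_n\wedge T}\big),
\]
with the value $1$ once the system has stopped. In Step~1 we show that the independent motion preserves the mean of this product. In Step~2 we show that a rebirth cannot increase it. Together they prove that $(\Pi_n)$ is a supermartingale, and we conclude in Step~3.

\step{Step 1: motion up to the next killing.}
Fix $t$ and $w$. Let $Z^1,\dots,Z^N$ be independent copies of $Z$ started from $x_1,\dots,x_N\in F$, with killing times $\tau^i_\d$. Put $R=T-t$ and $\sigma=R\wedge\min_i\tau^i_\d$. We claim that
\begin{equation}\label{eq:free}
\E\prod_iG(t+\sigma,w,Z^i_\sigma)=\E\prod_iG(T,w,Z^i_R)=\prod_iG(t,w,x_i).
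\end{equation}
The second equality holds by independence. For the first, we replace the factors $G(T,w,Z^i_R)$ by $G(t+\sigma,w,Z^i_\sigma)$ one at a time. To replace the $i$th, condition on the other paths, which fixes $s=R\wedge\min_{j\neq i}\tau^j_\d$. On $\{\tau^i_\d\leq s\}$ the old and the new factor both equal $1$. On $\{\tau^i_\d>s\}$ we have $\sigma=s$, so all the other factors are constants. The Markov property of $Z^i$ at time $s$ then shows that the expectation is unchanged.

\step{Step 2: rebirth.}
Suppose that $k$ particles are killed at a time $t\leq T$, and that the weight just before is $w$. If $k=N$, the product equals $1$ both before and after the weight is updated. Let $1\leq k<N$, let $y_1,\dots,y_{N-k}$ be the positions of the survivors, and put $\rho=1-k/N$. Before the rebirths and the update of the weight, the product is $\prod_jG(t,w,y_j)$.

Set $g_j=G(t,\rho w,y_j)$, and let $\bar g$ be the average of the $g_j$. The mean of the product after the rebirths is
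\[
\bar g^{\,k}\prod_jg_j\leq e^{k(\bar g-1)}\prod_jg_j=\prod_j\varphi(g_j),
\qquad\text{where }\varphi(y)=y\exp\Big(\frac{1-\rho}\rho\,(y-1)\Big).
\]
For $z<1$, put $u=(1-\rho)z/(1-\rho z)$. Then $1-u=(1-z)/(1-\rho z)$, and hence
\[
\varphi\Big(\frac1{1-\rho z}\Big)=\frac{(1-u)e^u}{1-z}\leq\frac1{1-z}.
\]
We take $z=w\,v(Z_{T-t})$. Since $\varphi$ is convex on $\R_+$, Jensen's inequality under $\P_{y_j}$ gives $\varphi(g_j)\leq G(t,w,y_j)$, as required.

\step{Step 3: passage to the limit.}
On $\{T<\zeta\}$ we have, for $n$ large,
\[
\Pi_n=\prod_i\frac1{1-W_T\,v(X^i_T)}\geq\exp\big(N\nu^N_T(v)\big).
\]
On $\{\zeta\leq T\}$, either the system stops or $W_{\tau_n}\leq(1-1/N)^n\to0$. As $v$ is bounded, in both cases $\Pi_n\to1=\exp(N\nu^N_T(v))$. Fatou's lemma and the inequality of arithmetic and geometric means give
\[
\bE\exp\big(N\nu^N_T(v)\big)\leq\bE\,\Pi_0=\prod_i\bE\,G(0,1,X^i_0)\leq\big(\mu_0(G(0,1,\cdot))\big)^N,
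\]
which is \eqref{eq:laplace}.

Now let $\|g\|_\infty\leq1$ and $|\theta|<1$. By \eqref{eq:laplace},
\[
\frac1N\log\bE\, e^{\theta N\nu^N_T(g)}\leq\theta\,\mu_0P_Tg+\theta^2\,\mu_0P_T\Big(\frac{g^2}{1-\theta g}\Big).
\]
Both sides are smooth in $\theta$ and vanish at $0$. Their first derivatives at $0$ therefore agree, and their second derivatives are ordered. This gives the mean and the variance bound. For $0\leq\theta\leq\frac12$ the last term is at most $2\theta^2$. Markov's inequality with $\theta=\eps/4$ then proves \eqref{eq:nu} for $\eps\leq2$. For $\eps>2$ the event in \eqref{eq:nu} is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The weight does not change the sign of $\mu^N_T(v)$, and it vanishes on $\{\zeta\leq T\}$. So \eqref{eq:laplace} and Markov's inequality give, whenever $v$ is bounded and $\sup v<1$,
\begin{equation}\label{eq:sign}
\bP\big(\zeta\leq T\ \text{ or }\ \mu^N_T(v)\geq0\big)\leq\Big(1-p_T+p_T\,\eta_T\Big(\frac1{1-v}\Big)\Big)^N .
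\end{equation}
Taking for $v$ a constant which tends to $-\infty$, we get $\bP(\zeta\leq T)\leq(1-p_T)^N$.

\step{Step 1: proof of \eqref{eq:tail}.}
Put $m=\eta_T(f)$ and $b=m+\eps$. If $b>1$, the event in \eqref{eq:tail} is $\{\zeta\leq T\}$ and we are done. If $b\leq1$, we may assume that $0<m<b<1$. Indeed, we can replace $f$ by $s+(1-2s)f$ and $\eps$ by $(1-2s)\eps$, and then let $s\downarrow0$. Define
\[
R=\sqrt{mb}+\sqrt{(1-m)(1-b)},\qquad a_0=\frac1R\sqrt{\frac{1-m}{1-b}},\qquad a_1=\frac1R\sqrt{\frac mb}.
\]
Then $a_0>a_1>0$ and $(1-b)a_0+ba_1=1$. Take $v=(a_0-a_1)(f-b)$. The events in \eqref{eq:sign} and \eqref{eq:tail} coincide, and $1-v=(1-f)a_0+fa_1\geq a_1$. By convexity,
\[
\eta_T\Big(\frac1{1-v}\Big)\leq\frac{1-m}{a_0}+\frac m{a_1}=R^2 .
\]
Write $m=\sin^2x$ and $b=\sin^2y$ with $0<x<y<\pi/2$. Then $R=\cos(y-x)$ and $\eps=\sin(y-x)\sin(y+x)\leq\sin(y-x)$. Thus $R^2\leq1-\eps^2$, and \eqref{eq:tail} follows.

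\step{Step 2: proof of \eqref{eq:moments}.}
Let $g=f-\eta_T(f)$. Applying \eqref{eq:tail} to $f$ and to $1-f$, we obtain
\[
\bE\big(\mu^N_T(g)^2\big)\leq\int_0^14\eps\,e^{-Np_T\eps^2}\,d\eps\leq\frac2{Np_T}.
\]
By Proposition~\ref{prop:laplace}, $\bE(W_T\,\mu^N_T(g))=\mu_0P_Tg=0$, and $W_T$ has mean $p_T$ and variance at most $2p_T/N$. Therefore
\[
p_T\,\big|\bE\,\mu^N_T(g)\big|=\big|\bE\big((p_T-W_T)\,\mu^N_T(g)\big)\big|\leq\sqrt{\frac{2p_T}N}\sqrt{\frac2{Np_T}}=\frac2N .\qedhere
\]
\end{proof}

\section{A non-explosion criterion based on the killing time}\label{sec:explosion}

Theorem~\ref{thm:fixed} makes explosion unlikely. We now give conditions under which it has probability zero. By construction, the system starts afresh at each $\tau_n$ and at each deterministic time. It therefore also does so after a waiting time which is a function of its current configuration. These are the only forms of its Markov property that we use.

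Our first assumption says that a particle which has survived for a short time has a fair chance of surviving as long again.

\begin{hypothesis}\label{hyp:doubling}
There is $c_0\in(0,1]$ such that, for all $x\in F$ and $t\in(0,1]$,
\[
\P_x(2t<\tau_\d)\geq c_0\,\P_x(t<\tau_\d).
\]
\end{hypothesis}

The second prevents two independent particles from being killed at nearly the same time.

\begin{hypothesis}\label{hyp:spread}
There are $C_1,\beta>0$ such that, for all $x\in F$ and $t,\eps\in(0,1]$,
\[
\P_x\big(t<\tau_\d\leq(1+\eps)t\big)\leq C_1\eps^\beta .
\]
\end{hypothesis}

\begin{theorem}\label{thm:explosion}
Under Hypotheses~\ref{hyp:doubling} and~\ref{hyp:spread}, there is $N_0$, depending only on $c_0$, $C_1$ and $\beta$, such that Hypothesis A($N$) holds for every $N\geq N_0$.
\end{theorem}

\begin{remark}
Both hypotheses hold if, for some $\theta>0$ and all $x$, the function $t\mapsto t^\theta\P_x(t<\tau_\d)$ is non-decreasing. One may then take $c_0=2^{-\theta}$, $C_1=\theta$ and $\beta=1$. An example is the Bessel process of dimension $2-2\theta$ killed at $0$, for which $x^2/(2\tau_\d)$ has the Gamma law of shape $\theta$. So large Bessel systems do not explode, whatever the dimension. Bieniek, Burdzy and Pal~\cite{BBP} proved that two Bessel particles of negative dimension do explode. The restriction to large $N$ is therefore necessary. They also proved that drifts slightly more singular than the Bessel drift cause explosion for every $N$.
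\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:explosion}]
By Hypothesis~\ref{hyp:spread}, $\tau_\d$ has no atom in $(0,1]$. By the Markov property it has none in $(0,\infty)$. Hence particles are killed one at a time, $\zeta=\lim_n\tau_n$, and $W_t=(1-1/N)^n$ on $[\tau_n,\tau_{n+1})$.

Fix an integer $K$ with $e^{-K}\leq c_0^2/4$. Put $M=KN$ and $w=(1-1/N)^M$, so that $4^{-K}\leq w\leq c_0^2/4$. We consider the gaps between rebirths and the durations of blocks of $M$ rebirths,
\[
\Delta_n=\tau_n-\tau_{n-1},\qquad S_m=\tau_{mM}-\tau_{(m-1)M}.
\]
They are positive, and we give them the value $\infty$ when the later time is infinite. In Step~1 we show that a short block is very likely to be followed by one at least three times as long. In Step~2 we bound the loss when this fails. Step~3 combines the two estimates.

\step{Step 1: short blocks tend to grow.}
Let $B_m=\{S_m+S_{m+1}\leq\frac12,\ S_{m+1}<3S_m\}$. We claim that, from every configuration,
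\begin{equation}\label{eq:block}
\bP(B_1)\leq2e^{-Nw^4/8}.
\end{equation}
The function $p_t=\mu^N_0P_t1$ is continuous, and $p_0=1$. By \eqref{eq:nu} with $g=\pm1$, each of the events $\{W_t\geq p_t+w^2\}$ and $\{W_t\leq p_t-w^2\}$ has probability at most $e^{-Nw^4/8}$.

Suppose first that $p_{1/2}\geq w/2$, so that $p_{1/2}\geq2w^2$. On $B_1$ we have $\tau_{2M}\leq\frac12$, and hence $W_{1/2}\leq w^2\leq p_{1/2}-w^2$.

Otherwise there is $s<\frac12$ with $p_s=w/2$. Hypothesis~\ref{hyp:doubling} gives $p_{4s}\geq c_0^2w/2\geq2w^2$. If $S_1>s$, then $W_s\geq w\geq p_s+w^2$. If $S_1\leq s$ and $B_1$ occurs, then $\tau_{2M}<4s$, and hence $W_{4s}\leq w^2\leq p_{4s}-w^2$. This proves \eqref{eq:block} in both cases.

\step{Step 2: a gap is rarely much shorter than the previous one.}
We claim that, from every configuration $(x_1,\dots,x_N)$ and for every $\eps\in(0,1]$,
\begin{equation}\label{eq:gap}
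\bP(\Delta_1\leq1,\ \Delta_2\leq\eps\Delta_1)\leq N^2C_1\eps^\beta .
\end{equation}
Let $Z^1,\dots,Z^N$ be the independent paths followed up to $\tau_1$. Suppose that $Z^i$ is killed first, at time $s$. We use a union bound over the $N$ particles present after the rebirth, and average over the choice of the copied particle. The conditional probability that $\Delta_2\leq\eps s$ is then at most
\[
\frac N{N-1}\sum_{j\neq i}\P_{Z^j_s}(\tau_\d\leq\eps s).
\]
In the term with indices $i,j$, we bound the indicator that $Z^i$ is killed first by $\1_{\tau^i_\d<\tau^j_\d}$. Given $\tau^i_\d=s\leq1$, independence and the Markov property of $Z^j$ show that this term has mean at most
\[
\E_{x_j}\big(\1_{s<\tau_\d}\,\P_{Z_s}(\tau_\d\leq\eps s)\big)=\P_{x_j}\big(s<\tau_\d\leq(1+\eps)s\big)\leq C_1\eps^\beta .
\]
Summing over the $N(N-1)$ pairs gives \eqref{eq:gap}.

Put $\chi_n=\log^+(\Delta_n/\Delta_{n+1})$ if $\Delta_n\leq1$, and $\chi_n=0$ otherwise. By \eqref{eq:gap} and the Markov property at $\tau_{n-1}$, we have $\bP(\chi_n\geq y)\leq N^2C_1e^{-\beta y}$ for $y>0$. Hence $\bE(\chi_n^2)\leq2N^2C_1/\beta^2$.

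\step{Step 3: conclusion.}
Let $Y_m=1+\log^+(S_m/S_{m+1})$ on $B_m$, and $Y_m=0$ elsewhere. On $B_1$ the gaps $\Delta_1,\dots,\Delta_M$ are at most $1$. Also $S_1\leq M\max_{n\leq M}\Delta_n$ and $S_2\geq\Delta_{M+1}$. Thus
\[
Y_1\leq\Big(1+\log M+\sum_{n=1}^M\chi_n\Big)\1_{B_1}.
\]
By the Cauchy--Schwarz inequality and the first two steps,
\[
\bE\,Y_1\leq\Big(1+\log(KN)+\frac{KN^2\sqrt{2C_1}}\beta\Big)\sqrt2\,\exp\Big(-\frac{4^{-4K}N}{16}\Big).
\]
Choose $N_0$ so that the right-hand side is at most $\frac12$ for all $N\geq N_0$. The bound is uniform in the initial configuration, so $\bE\,Y_m\leq\frac12$ for all $m$.

Since $\log3>1$, we have $\log(S_{m+1}/S_m)\geq1-Y_m$ whenever $S_m+S_{m+1}\leq\frac12$. On $\{\zeta<\infty\}$ the series $\sum_mS_m$ converges, so this holds for all $m$ from some random $m_0$ on. Then, for $n\geq m_0$,
\[
0\geq\log S_{n+1}\geq\log S_{m_0}+\sum_{m=m_0}^n(1-Y_m).
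\]
It follows that $\liminf_n\frac1n\sum_{m\leq n}Y_m\geq1$ on $\{\zeta<\infty\}$. By Fatou's lemma, $\bP(\zeta<\infty)\leq\frac12$ from every configuration. By the Markov property, the conditional probability of $\{\zeta<\infty\}$ given the history up to $\tau_n$ is also at most $\frac12$. It converges almost surely to $\1_{\zeta<\infty}$ by L\'evy's zero--one law. Hence $\zeta=\infty$ almost surely.
\end{proof}

\section{Approximation over long times}\label{sec:long}

The bounds of Theorem~\ref{thm:fixed} deteriorate as $p_T\to0$. To remove this effect we assume a spectral gap in the supremum norm.

\begin{hypothesis}\label{hyp:gap}
There are constants $\lambda\geq0$ and $\gamma,C_0>0$, a probability measure $\alpha$ on $F$, and a bounded measurable $h\geq0$ with $\alpha(h)=1$, such that
\[
\big\|e^{\lambda t}P_tf-\alpha(f)h\big\|_\infty\leq C_0e^{-\gamma t}\|f\|_\infty
\]
for all $t\geq0$ and all bounded measurable $f$.
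\end{hypothesis}

The measure $\alpha$ is a quasi-stationary distribution. With hard killing, $h$ typically vanishes at the boundary, and the difficulty is to keep $\mu^N_t(h)$ away from $0$.

\begin{theorem}\label{thm:long}
Assume Hypothesis~\ref{hyp:gap} and fix $\delta>0$. There are $C,c>0$, depending only on the process $Z$ and on $\delta$, such that the following holds for all $N\geq2$, all measurable $f:F\to[0,1]$ and all $\eps\in(0,1]$.
\begin{enumerate}
\item If the initial positions are independent and $\mu_0(h)\geq\delta$, then for all $T\leq e^{cN}$
\begin{equation}\label{eq:long}
\begin{gathered}
\bP\big(\zeta\leq T\ \text{ or }\ |\mu^N_T(f)-\eta_T(f)|\geq\eps\big)\leq Ce^{-cN\eps^2},\\
\big|\bE\,\mu^N_T(f)-\eta_T(f)\big|\leq\frac CN .
\end{gathered}
\end{equation}
\item Assume also Hypothesis~\ref{hyp:doubling}, Hypothesis A($N$) and
\begin{equation}\label{eq:pos}
\inf\{h(x):\P_x(1<\tau_\d)\geq a\}>0\quad\text{for every }a>0 .
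\end{equation}
Then, for the same initial conditions, \eqref{eq:long} holds for all $T\geq0$. Moreover, for an arbitrary initial law on $F^N$ and all $T\geq0$,
\begin{equation}\label{eq:qsd}
\bE\big(|\mu^N_T(f)-\alpha(f)|^2\big)+\big|\bE\,\mu^N_T(f)-\alpha(f)\big|\leq C\Big(\frac1N+e^{-cT}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The first bound in \eqref{eq:long} gives an error of order $N^{-1/2}$ in every $L^q$, $q<\infty$. Letting $T\to\infty$ in \eqref{eq:qsd} shows that, under any stationary law of the system, the mean square error and the bias with respect to $\alpha$ are at most $C/N$.
\end{remark}

\begin{remark}
The horizon $e^{cN}$ is optimal up to the value of $c$, and \eqref{eq:pos} cannot be dropped. Let $F=\{1,2\}$, with a jump from $1$ to $2$ at rate $1$ and killing at $2$ at rate $2$. Hypotheses~\ref{hyp:doubling}, \ref{hyp:gap} and A($N$) hold, with $\alpha$ uniform and $h=2\cdot\1_{\{1\}}$. However, the configuration $(2,\dots,2)$ is absorbing, and it is reached in each unit of time with probability at least $e^{-C'N}$ for some constant $C'$.
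\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We may decrease $\delta$, and we assume that $\delta\leq\frac14$. The constants $C$ and $c$ may change from line to line. Call a probability measure $\mu$ \textit{good} if $\mu(h)\geq\delta$, and put
\[
\G_t=\{t<\zeta\text{ and }\mu^N_t\text{ is good}\}.
\]
Step~1 shows that a good start stays good for an exponentially long time. Step~2 deduces \eqref{eq:long} from a bound on $\bP(\G_t^c)$, through the telescoping sum which is classical for Feynman--Kac models (see~\cite{DM}). Step~3 shows that the system recovers from any configuration in a bounded time. Step~4 concludes.

\step{Step 1: persistence of good configurations.}
Put $Q_s=e^{\lambda s}P_s$ and $H=\|h\|_\infty\geq1$. Since $h$ is the uniform limit of $Q_t1$, we have $Q_sh=h$. Hence $h/H\leq Q_s1\leq H+C_0$. For good $\mu$ and $f$ with values in $[0,1]$, it follows that
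\begin{equation}\label{eq:mix}
|\Phi_s(\mu)(f)-\alpha(f)|=\frac{|\mu Q_s(f-\alpha(f))|}{\mu Q_s1}\leq\frac{C_0H}\delta\,e^{-\gamma s}.
\end{equation}
Taking $f=h/H$, we find $L\geq1$ such that $\Phi_s(\mu)(h)\geq\frac12$ for all good $\mu$ and all $s\geq L$.

Let $\mu_0$ be good and $s\in[L,2L]$. Then $p_s\geq e^{-2\lambda L}\delta/H$. Inequality \eqref{eq:tail}, with the function $1-h/H$ and $\eps=1/(4H)$, gives $\bP(\G_s^c)\leq e^{-c_1N}$, where $c_1=e^{-2\lambda L}\delta/(16H^3)$. Any $t\geq L$ is a sum of $\lfloor t/L\rfloor$ equal terms in $[L,2L]$. So the Markov property yields
\begin{equation}\label{eq:persist}
\bP(\G_t^c)\leq te^{-c_1N}\qquad\text{for }t\geq L\text{ and good }\mu_0 .
\end{equation}

\step{Step 2: from good configurations to error bounds.}
We prove \eqref{eq:long} for good $\mu_0$ under the assumption
\begin{equation}\label{eq:goodall}
\bP(\G_t^c)\leq Ce^{-cN}\qquad\text{for all }t\in[L,T].
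\end{equation}
By \eqref{eq:persist}, this assumption holds if $T\leq e^{c_1N/2}$, so the first part of the theorem will follow.

If $T\leq2L$, it suffices to apply Theorem~\ref{thm:fixed}. Otherwise let $t_k=k\ell$ for $0\leq k\leq n$, where $t_n=T$ and $\ell\in[L,2L]$. Put $m_k=\mu^N_{t_k}$ and $\mathcal E_k=\G_{t_k}$ for $k\geq1$. Put $m_0=\mu_0$, and let $\mathcal E_0$ be the sure event. Define
\[
R_k=\Phi_{T-t_k}(m_k)(f)-\alpha(f)\ \text{ on }\mathcal E_k,\qquad R_k=0\ \text{ on }\mathcal E_k^c,
\]
and $U_k=e^{\gamma(T-t_k)}(R_k-R_{k-1})$. By \eqref{eq:mix} we have $|U_k|\leq C$. Moreover
\begin{equation}\label{eq:telescope}
\mu^N_T(f)-\eta_T(f)=\sum_{k=1}^ne^{-\gamma(T-t_k)}U_k+\1_{\mathcal E_n^c}\big(\mu^N_T(f)-\alpha(f)\big).
\end{equation}

Fix $k$, and put $s=T-t_k$, $g=e^{\gamma s}Q_s(f-\alpha(f))$ and $u=Q_s1$. Both $g$ and $u$ are bounded by $C$. On $\mathcal E_{k-1}$, set
\[
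b=m_{k-1}P_\ell u\geq e^{-2\lambda L}\delta/H,\qquad r=\frac{m_{k-1}P_\ell g}b=e^{\gamma s}R_{k-1},
\]
so that $|r|\leq C$. On the same event, let $\nu=\nu^N_{t_k}/W_{t_{k-1}}$ and
\[
\xi=\nu(g-ru),\qquad\xi'=b-\nu(u).
\]
Outside $\mathcal E_{k-1}$, put $\xi=\xi'=0$ and $b=1$. We apply Proposition~\ref{prop:laplace} conditionally on the history up to $t_{k-1}$, or without conditioning if $k=1$. It shows that $\bE(\xi/b)=0$ and that
\[
\bP(|\xi|+|\xi'|\geq y)\leq4e^{-cNy^2},\qquad y>0 .
\]
On $\mathcal E=\mathcal E_{k-1}\cap\mathcal E_k$, the measure $\nu$ is a positive multiple of $m_k$. Hence $U_k=\xi/\nu(u)$, that is, $bU_k=\xi+\xi'U_k$. Since $U_k$, $\xi$ and $1/b$ are bounded, we obtain successively
\[
|U_k|\leq C\big(|\xi|+|\xi'|+\1_{\mathcal E^c}\big),\qquad
|U_k-\xi/b|\leq C\big(\xi^2+\xi'^2+\1_{\mathcal E^c}\big).
\]
With \eqref{eq:goodall}, the second inequality gives $|\bE\,U_k|\leq C/N$. The first gives $\bP(|U_k|\geq y)\leq Ce^{-cNy^2}$ for all $y>0$. Here the term $\bP(\mathcal E^c)$ is absorbed because only $y\leq C$ matters. This tail bound is equivalent to $\|U_k\|_{\psi_2}\leq C/\sqrt N$, where $\|U\|_{\psi_2}=\inf\{a>0:\bE\,e^{U^2/a^2}\leq2\}$ is the sub-Gaussian norm.

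The last term of \eqref{eq:telescope} satisfies the same two bounds, by \eqref{eq:goodall}. We have $\sum_ke^{-\gamma(T-t_k)}\leq C$ and $\bP(\zeta\leq T)\leq\bP(\mathcal E_n^c)$. So \eqref{eq:long} follows from the triangle inequality.

\step{Step 3: recovery from an arbitrary configuration.}
From now on we work under the assumptions of the second part. If $\mu P_11\geq c_0/2$, then $\mu$ gives mass at least $c_0/4$ to $\{P_11\geq c_0/4\}$. By \eqref{eq:pos}, we may suppose that $\delta$ was chosen so small that every such $\mu$ is good. Put $L'=L+16$. We may also suppose that
\[
e^{-Nc_0^4/8}\leq\tfrac14\qquad\text{and}\qquad L'e^{-c_1N}\leq\tfrac14,
\]
since the remaining values of $N$ are covered by enlarging $C$. We claim that
\begin{equation}\label{eq:recover}
\bP(\G_{L'}^c)\leq\tfrac12\qquad\text{from every configuration.}
\end{equation}

Define the \textit{time scale} of a probability measure $\mu$ on $F$ by
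\[
a(\mu)=\max\{2^{-j}:j\geq0,\ \mu P_{2^{-j}}1\geq c_0/2\}.
\]
It exists because $\mu P_t1\to1$ as $t\to0$. Start from a configuration whose empirical measure $\mu$ has $a=a(\mu)\leq\frac12$. By Hypothesis~\ref{hyp:doubling} and the maximality of $a$,
\[
\frac{c_0^2}2\leq\mu P_{2a}1<\frac{c_0}2,\qquad\Phi_{2a}(\mu)(P_{2a}1)=\frac{\mu P_{4a}1}{\mu P_{2a}1}\geq c_0 .
\]
We apply \eqref{eq:tail} at time $2a$, with the function $1-P_{2a}1$ and $\eps=c_0/2$. This gives
\begin{equation}\label{eq:double}
\bP\big(a(\mu^N_{2a})\geq2a\big)\geq1-e^{-Nc_0^4/8}\geq\tfrac34 .
\end{equation}
Also, the probability that no particle is killed during $(0,2a]$ is at most $(\mu P_{2a}1)^N\leq\frac12$.

Now start from any configuration. Put $\sigma_0=0$, $a_k=a(\mu^N_{\sigma_k})$ and $\sigma_{k+1}=\sigma_k+2a_k$. Let $k^*=\inf\{k:a_k=1\}$. By \eqref{eq:double}, on $\{k<k^*\}$ the conditional mean of $a_{k+1}-a_k$, given the history up to $\sigma_k$, is at least $a_k/2$. Thus, for every $n$,
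\[
\frac12\,\bE\sum_{k<n\wedge k^*}a_k\leq\bE\,a_{n\wedge k^*}\leq1 .
\]
So $\sigma=\sum_{k<k^*}2a_k$ has mean at most $4$. On $\{k^*=\infty\}$, the conditional Borel--Cantelli lemma gives infinitely many killings before the finite time $\sigma$. By Hypothesis A($N$), this event is negligible.

Consequently $\sigma=\sigma_{k^*}$, the measure $\mu^N_\sigma$ is good, and $\bP(\sigma>16)\leq\frac14$. On $\{\sigma\leq16\}$ we apply \eqref{eq:persist} from time $\sigma$, with $t=L'-\sigma\in[L,L']$. This proves \eqref{eq:recover}.

\step{Step 4: proof of the second part.}
By \eqref{eq:persist}, \eqref{eq:recover} and the Markov property,
\[
\bP(\G_{t+L'}^c)\leq\tfrac12\,\bP(\G_t^c)+L'e^{-c_1N}.
\]
For good $\mu_0$, \eqref{eq:persist} gives $\bP(\G_t^c)\leq2L'e^{-c_1N}$ for $t\in[L,L+L']$. By induction this holds for all $t\geq L$. So \eqref{eq:goodall}, and with it \eqref{eq:long}, holds for every $T$.

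For an arbitrary initial law, let $S$ be the first positive multiple of $L'$ at which the empirical measure is good. By \eqref{eq:recover}, $\bP(S>T/2)\leq Ce^{-cT}$. On $\{S\leq T/2\}$ we apply \eqref{eq:long} from time $S$. The conditional bias and mean square error of $\mu^N_T(f)$ with respect to $\Phi_{T-S}(\mu^N_S)(f)$ are then at most $C/N$. By \eqref{eq:mix}, the latter quantity is within $Ce^{-\gamma T/2}$ of $\alpha(f)$. This proves \eqref{eq:qsd}.
\end{proof}

\section{Diffusions in non-smooth domains}\label{sec:diffusions}

Let $D\subset\R^d$ be a bounded connected open set, and let $\phi(x)$ be the distance from $x$ to $\d D$. Let $Y$ be the diffusion on $\R^d$ with generator
\[
\operatorname{div}(a\nabla\,\cdot\,)+b\cdot\nabla,
\]
where $a$ and $b$ are bounded and measurable, and $a$ is symmetric and uniformly positive definite. We take $F=D$. The process $Z$ is $Y$ killed when it leaves $D$, and also at a bounded measurable rate $\kappa\geq0$.

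We say that $D$ is a \textit{John domain} if there are $x_0\in D$ and $c_D\in(0,1)$ with the following property. Each $x\in D$ is joined to $x_0$ by a curve $\Gamma:[0,l]\to D$, parametrised by arc length from $x$, such that $\phi(\Gamma(s))\geq c_Ds$ for all $s$. Every bounded Lipschitz domain is a John domain. So are a slit disc and the von Koch snowflake.

\begin{theorem}\label{thm:diffusions}
\begin{enumerate}
\item For every $D$, Hypothesis~\ref{hyp:gap} holds, with $h$ continuous and positive on $D$. In particular, for an i.i.d.\ sample from any fixed law $\mu_0$ on $D$, the bounds \eqref{eq:long} hold for all $T\leq e^{cN}$.
\item If $D$ is a John domain, then Hypotheses~\ref{hyp:doubling} and~\ref{hyp:spread} and condition \eqref{eq:pos} also hold. Hence there is $N_0$ such that, for $N\geq N_0$, the system almost surely does not explode from any configuration, and \eqref{eq:long} and \eqref{eq:qsd} hold for all $T\geq0$.
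\end{enumerate}
\end{theorem}

We use the following classical facts. For the first two, see Aronson~\cite{A} and Stroock~\cite{S}. For the third, see Ouhabaz~\cite[Chapters 1 and 4]{O}.
\begin{itemize}
\item[(F1)] $Y$ is a continuous strong Markov process. On bounded time intervals, its transition density has upper and lower bounds of the form $Ct^{-d/2}e^{-c|x-y|^2/t}$. The operator $P_t$ has a density $q_t(x,y)$ which is continuous and positive on $D\times D$, and which obeys the same upper bound.
\item[(F2)] Let $r\leq\operatorname{diam}D$. The transition density at time $r^2$ of $Y$ killed outside $B(z,r)$ is at least $cr^{-d}$ on $B(z,r/2)\times B(z,r/2)$.
\item[(F3)] The semigroup $(P_t)$ comes from a sectorial form, so it is analytic on $L^2(D)$. In particular $\|P_{t+s}-P_t\|_{2\to2}\leq Cs/t$ for $s,t\in(0,1]$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:diffusions}]
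By Theorems~\ref{thm:explosion} and~\ref{thm:long}, we only need to check the hypotheses. Steps~1 and~2 hold in any bounded domain. The John condition enters in Step~3. Step~4 is a version of the box argument used for boundary Harnack principles by Bass and Burdzy~\cite{BB} and by Aikawa~\cite{Ai}.

\step{Step 1: Hypothesis~\ref{hyp:gap}.}
By (F1), $P_1$ is a compact operator on $L^2(D)$ with a strictly positive kernel. We apply Jentzsch's theorem \cite[Theorem V.6.6]{Sch}. The spectral radius $e^{-\lambda}$ is a positive simple eigenvalue with positive left and right eigenfunctions, and the rest of the spectrum has smaller modulus. Normalise the left eigenfunction into a probability measure $\alpha$, and the right one, $h$, by $\alpha(h)=1$. Then, for some $\gamma>0$ and all integers $n\geq0$,
\[
\|e^{\lambda n}P_nf-\alpha(f)h\|_2\leq Ce^{-\gamma n}\|f\|_2 .
\]
By (F1), $h=e^\lambda P_1h$ is bounded, continuous and positive. As $P_11\leq1$, we get $\lambda\geq0$. The eigenvalue is simple and $P_t$ commutes with $P_1$, so $P_th=e^{-\lambda t}h$ for all $t$. The operators $e^{\lambda s}P_s$, $s\in[1,2]$, are uniformly bounded from $L^2$ to the supremum norm. Applying them to the last display proves Hypothesis~\ref{hyp:gap} for $t\geq1$. For $t\leq1$ it suffices to enlarge $C_0$.

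\step{Step 2: Hypothesis~\ref{hyp:spread}.}
Let $t,\eps\in(0,1]$. By (F1) and (F3),
\[
\sup_{x,y}|q_t(x,y)-q_{(1+\eps)t}(x,y)|\leq\|P_{t/3}\|_{2\to\infty}\,\|P_{t/3}-P_{t/3+\eps t}\|_{2\to2}\,\|P_{t/3}\|_{1\to2}\leq C\eps\,t^{-d/2}.
\]
We use this bound for $|y-x|\leq R\sqrt t$, and the Gaussian upper bound on $q_t$ elsewhere. For $R\geq1$ this gives
\[
\P_x\big(t<\tau_\d\leq(1+\eps)t\big)=\int_D\big(q_t-q_{(1+\eps)t}\big)(x,y)\,dy\leq C\eps R^d+\frac CR .
\]
The choice $R=\eps^{-1/(d+1)}$ proves Hypothesis~\ref{hyp:spread} with $\beta=1/(d+1)$.

\step{Step 3: two estimates in a John domain.}
Write $u(t,x)=\P_x(t<\tau_\d)$ and $r_*=c_D\phi(x_0)/3$. Let $T_r$ be the entrance time of $Z$ in the compact set $K_r=\{x\in D:\phi(x)\geq r\}$. We claim that there are $c,C,\theta>0$ such that, for all $x\in D$,
\begin{align}
u(t,x)&\geq c\min\big(1,\phi(x)/\sqrt t\,\big)^\theta, &&0<t\leq r_*^2,\label{eq:lower}\\
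\P_x(T_r\wedge\tau_\d>s)&\leq Ce^{-cs/r^2}, &&0<r\leq r_*,\ s\geq0.\label{eq:layer}
\end{align}

Let $\Gamma$ be a John curve from $x$. Then
\[
\phi(\Gamma(s))\geq\max\big(c_Ds,\phi(x)-s\big)\geq\frac{c_D}3\big(s+\phi(x)\big).
\]
Starting from $s_0=0$, define
\[
z_k=\Gamma(s_k),\qquad r_k=\frac{c_D}3\big(s_k+\phi(x)\big),\qquad s_{k+1}=\min(s_k+r_k/4,\,l).
\]
The ball $B(z_k,r_k)$ lies in $D$. The ball $B(z_{k+1},r_k/4)$ lies in both $B(z_k,r_k/2)$ and $B(z_{k+1},r_{k+1}/2)$. By (F2) and the boundedness of $\kappa$, there is a constant $q\in(0,1)$ with the following property. From any point of $B(z_k,r_k/2)$, the process $Z$ is in $B(z_{k+1},r_{k+1}/2)$ at time $r_k^2$ with probability at least $q$. By the Markov property, $u(r_k^2,x)\geq q^{k+1}$. If $s_k<l$, then $r_k=(1+c_D/12)^kr_0$. If $s_k=l$, then $r_k\geq r_*$. So for $t\leq r_*^2$ we have $r_k\geq\sqrt t$ for some $k\leq C+C\log^+(\sqrt t/\phi(x))$. This proves \eqref{eq:lower}.

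For \eqref{eq:layer}, let $z=\Gamma(\min(2r/c_D,l))$. Then $\phi(z)\geq2r$ and $|z-x|\leq2r/c_D$. By (F1), $Y_{r^2}$ lies in $B(z,r)\subset K_r$ with a probability bounded below uniformly in $x$ and $r$. On this event $T_r\wedge\tau_\d\leq r^2$. Iterating with the Markov property proves \eqref{eq:layer}.

\step{Step 4: Hypothesis~\ref{hyp:doubling}.}
Put $t_*=\min(1,r_*^2/2)$ and fix $t\in(0,t_*]$. For $j\geq0$, let
\[
\rho_j=2^{-j}\sqrt t,\qquad t_j=(1-2^{-j})t,\qquad M_j=\sup_{x\in K_{\rho_j}}\frac{u(t_j,x)}{u(2t,x)}.
\]
By \eqref{eq:lower}, $u(2t,\cdot)\geq c2^{-\theta j}$ on $K_{\rho_j}$. In particular $M_0\leq C$. Let $x\in K_{\rho_{j+1}}$, and put $S=T_{\rho_j}$ and $s=t_{j+1}-t_j=2^{j-1}\rho_j^2$. By the strong Markov property and \eqref{eq:layer},
\begin{align*}
u(t_{j+1},x)&\leq\P_x(S\wedge\tau_\d>s)+\E_x\big(u(t_j,Z_S)\1_{S\leq s}\big)\\
&\leq Ce^{-c2^j}+M_j\,\E_x\big(u(2t,Z_S)\1_{S\leq s}\big)\\
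&\leq Ce^{-c2^j}+M_j\,u(2t,x).
\end{align*}
Thus $M_{j+1}\leq M_j+C2^{\theta j}e^{-c2^j}$, and $\sup_jM_j$ is bounded by a constant which does not depend on $t$. Every $x\in D$ lies in some $K_{\rho_j}$, so $u(t,x)\leq u(t_j,x)\leq Cu(2t,x)$.

It remains to treat $t\in[t_*,1]$. Applying $P_{s-t_*}$ to the inequality $P_{t_*}1\leq CP_{2t_*}1$, we get $u(s,\cdot)\leq Cu(s+t_*,\cdot)$ for all $s\geq t_*$. Iterating this $\lceil1/t_*\rceil$ times completes the proof of Hypothesis~\ref{hyp:doubling}.

\step{Step 5: condition \eqref{eq:pos}.}
Given $\eps>0$, use \eqref{eq:layer} to choose $r$ such that $\P_x(T_r\wedge\tau_\d>1)\leq\eps/2$ for all $x$. If $u(1,x)\geq\eps$, then $\P_x(T_r\leq1)\geq\eps/2$. Hence $u(t,x)\geq\frac\eps2\inf_{K_r}u(t,\cdot)$ for all $t$. We multiply by $e^{\lambda t}$ and let $t\to\infty$. By Step~1, we obtain $h(x)\geq\frac\eps2\min_{K_r}h>0$.
\end{proof}

\end{document}
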